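\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Classification of hydrodynamic reductions\\ of the Manakov--Santini hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All holomorphic finite component reductions of the Manakov--Santini bi-chain
are found near a generic point, with no assumption on Riemann invariants or on
the Jordan type. Each consists of an $M$ component reduction of the Benney
chain and of marked points, moving or frozen, which carry Jordan blocks of
arbitrary sizes. The moments are given by quadratures in terms of a solution of
the L\"owner equation. They depend on $2M+K$ functions of one variable, where
$K$ is the number of moving points. The Cauchy data lying on reductions are
characterized by the rationality of two series. For each $n\geq2$, all $n$
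component reductions are contained in one polynomial $3n$ component reduction
of the Manakov--Santini system, which has no diagonal form. Conversely, every
solution of a reduction of this system obeying the dispersion relation comes,
near a generic point, from a reduction of the bi-chain.
\end{abstract}

\tableofcontents

\bigskip

\textit{keywords}: hydrodynamic chains, hydrodynamic reductions, Jordan blocks,
L\"owner equation.

\section{Introduction}

The subject of this paper is the vector hydrodynamic chain
\begin{equation}
\binom{A^{k}}{B^{k}}_{t}=\binom{A^{k+1}}{B^{k+1}}_{x}
-B^{0}\binom{A^{k}}{B^{k}}_{x}+k\binom{A^{k-1}}{B^{k-1}}A_{x}^{0},
\qquad k=0,1,2,\dots,  \label{bi}
\end{equation}
introduced by Pavlov, Chang and Chen \cite{PCC}. It contains the Benney chain
($B^k=0$) and Pavlov's linearly degenerate chain ($A^k=0$, see \cite{P03}). By
virtue of (\ref{bi}) and of its next commuting flow, the functions
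\begin{equation}
u=A^0,\qquad b=A^1,\qquad a=B^0,\qquad c=B^1-u-a^2/2  \label{fields}
\end{equation}
satisfy the Manakov--Santini system (see \cite{MS})
\begin{equation}
a_{t}=(c+u)_{x},\quad c_{t}=ca_{x}-ac_{x}-b_{x}+a_{y},\quad
u_{t}=b_{x}-au_{x},\quad b_{t}=cu_{x}+u_{y},  \label{ms}
\end{equation}
which is a local form of the Lorentzian Einstein--Weyl equations in three
dimensions (see \cite{DFK}).

The main result of \cite{PCC} is a family of diagonal $N$ component reductions
of (\ref{bi}), obtained by the method of \cite{GT1,GT2,FK}. Their Riemann
invariants are $M$ branch points and $N-M$ marked points. They are governed by
an extended Gibbons--Tsarev system and depend on $N+M$ functions of one
variable. Particular reductions were also found in \cite{BCC,CC,Bog}.

Non-diagonalizable reductions have been studied for the two scalar chains
separately. Arsie, Lorenzoni, Perletti and van Gemst \cite{ALPG} proved that
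the dispersionless KP equation has none in the class associated with regular
$F$-manifolds. They also identified the reductions of Pavlov's chain with the
systems built from Nijenhuis operators in \cite{LM}, and showed that Jordan
blocks of all sizes occur there (see \cite{KK,P18} for earlier examples). To our
knowledge, no classification has been available for the coupled chain.

We obtain the following results.
\begin{itemize}
\item Near a generic point, \textit{every} reduction of (\ref{bi}) is given by
the contour integrals (\ref{moments}) (Theorem 1). The family of \cite{PCC} is
the case where all blocks have size one and all marked points move. In
particular, the extended Gibbons--Tsarev system is solved by quadratures once
the underlying Benney reduction and its L\"owner function are known.
\item The Cauchy data which lie on reductions are characterized, including at
points where characteristic velocities collide (Theorem 2).
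\item The three dimensional system (\ref{ms}) has more reductions than the
bi-chain. One explicit polynomial reduction with $3n$ components contains all
$n$ component reductions of (\ref{bi}) at once (Theorem 3).
\item Nevertheless, reductions of (\ref{ms}) of any algebraic type which obey
the dispersion relation produce no further solutions (Theorem 4).
\end{itemize}
All functions are holomorphic, and all statements are local.

In Section 2, the moments are encoded in two one-forms. In Section 3, the
hierarchy and its reductions are written via these forms. In Section 4, the
admissible Jordan types are determined, and in Section 5 all reductions are
constructed. Section 6 deals with Cauchy data, and Section 7 with reductions of
(\ref{ms}). In Section 8, the hodograph method is applied and an explicit
solution is given. The remaining questions are listed in the Conclusion.

\section{Lax representation}

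Put $P_1=q-a$ and $P_2=q^2-aq-c$. The two linear problems of \cite{PCC} can be
combined into the vector fields
\begin{equation}
\begin{aligned}
L_1&=\partial_t-P_1\partial_x+u_x\partial_q+a_x\partial_s,\\
L_2&=\partial_y-P_2\partial_x+(qu_x+u_t)\partial_q+(qa_x+a_t)\partial_s
\end{aligned}
\label{lax}
\end{equation}
on the space with coordinates $(x,t,y,q,s)$. They commute by virtue of
(\ref{ms}).

Let the moments be functions on a manifold $U$. Introduce the formal series
\[
\lambda(q)=q+\sum_{k\geq0}\frac{A^k}{q^{k+1}},\qquad
f(q)=-\sum_{k\geq0}\frac{B^k}{q^{k+1}}
\]
and the one-forms ($d$ acts at fixed $q$)
\begin{equation}
\omega=\frac{d\lambda}{\lambda_q}=\frac{du}{q}+\frac{db}{q^2}+\dots,\qquad
\eta=f_q\,\omega-df=\frac{da}{q}+\frac{dB^1}{q^2}+\dots  \label{forms}
\end{equation}
Their coefficients are related to $dA^k,dB^k$ by a unitriangular
transformation. Let $q=g(z)$ be the inverse of $z=\lambda(q)$, and let
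$F(z)=f(g(z))$. At fixed $z$ we have
\begin{equation}
dg=-\omega(g),\qquad dF=-\eta(g).  \label{gF}
\end{equation}
The right hand sides are closed, that is,
\begin{equation}
d\omega=\omega\wedge\omega_q,\qquad d\eta=\omega\wedge\eta_q.  \label{str}
\end{equation}

\textbf{Lemma 1}: \textit{On a simply connected manifold, any two series of
one-forms $\omega,\eta=O(q^{-1})$ satisfying} (\ref{str}) \textit{come from a
unique pair $\lambda,f$ with prescribed values at one point.}

\textbf{Proof}: System (\ref{gF}) is triangular with respect to the
coefficients of $g$ and $F$. By (\ref{str}), the form $E=dg+\omega(g)$ satisfies
$dE=E\wedge\omega_q(g)$, where $\omega_q=O(q^{-2})$. Hence the first nonzero
coefficient of $E$ is closed, and it is removed by the choice of the next
coefficient of $g$. When $E=0$, the form $\eta(g)$ is closed, which gives $F$.
$\square$

\medskip

Two pairs $\lambda,f$ with the same forms $\omega,\eta$ will be called
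\textit{equivalent}. They differ by a substitution $\lambda\to\Lambda(\lambda)$,
$f\to f+h(\lambda)$ with constant coefficients, which only adds constants to
$u,b,a,B^1$.

\section{Commuting flows and hydrodynamic reductions}

Denote by $(\cdot)_+$ and $(\cdot)_-$ the polynomial and the negative parts of a
series in $q$. Let $t^0=x$, $t^1=t$, $t^2=y$, and
\[
\psi=\omega(\partial_x)=\frac{\lambda_x}{\lambda_q},\qquad
\chi=\eta(\partial_x)=f_q\psi-f_x,\qquad P_k=(\lambda^k\lambda_qe^f)_+ .
\]
The polynomial $P_k$ is monic of degree $k$ and contains only moments with
indices less than $k$. For $k=1,2$ it is the one in (\ref{lax}). The
Manakov--Santini hierarchy is
\begin{equation}
\omega(\partial_{t^k})=(P_k\psi)_-,\qquad \eta(\partial_{t^k})=(P_k\chi)_-.
\label{hier}
\end{equation}
This is the expansion of the vertex equations of \cite[Section 3]{PCC}, and the
flow $k=1$ is (\ref{bi}). We use two known facts (see \cite{BDM,BCC,PCC}): the
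flows (\ref{hier}) commute pairwise, and every common solution of the flows
$k=1,2$ satisfies (\ref{ms}).

Let $P$ be a polynomial in $q$ depending on $x$ and a time $\tau$. Put
\[
\pi=(P\psi)_+,\qquad \rho=(P\chi)_+,\qquad
L=\partial_\tau-P\partial_x+\pi\partial_q .
\]
For the forms $\psi\,dx+(P\psi)_-d\tau$ and $\chi\,dx+(P\chi)_-d\tau$, equations
(\ref{str}) read
\begin{equation}
\begin{aligned}
L\psi&=(P_x-P_q\psi)\psi+\pi_q\psi-\pi_x,\\
L\chi&=(P_x-P_q\psi)\chi+\rho_q\psi-\rho_x .
\end{aligned}
\label{evol}
\end{equation}

An \textit{$N$ component reduction of the bi-chain} is an $N$ dimensional
manifold $U$ with functions $A^k,B^k$, whose differentials span $T^*U$, and with
an operator field $V$, such that every solution of $w_t=V(w)w_x$ gives a
solution of (\ref{bi}). Nothing else is assumed about $V$.

By the Cauchy--Kovalevskaya theorem, any tangent vector is the value of $w_x$
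for some solution. In terms of $Q=V+a$, the definition therefore means that the
map $X\mapsto(\omega(X),\eta(X))$ is injective and
\begin{equation}
\omega\circ Q=(q\omega)_-,\qquad \eta\circ Q=(q\eta)_-.  \label{mult}
\end{equation}
Equivalently,
\begin{equation}
\omega=du\circ(q-Q)^{-1},\qquad \eta=da\circ(q-Q)^{-1},  \label{res}
\end{equation}
so both forms are rational in $q$ (for the Benney chain cf. \cite{GT2,MMM}). By
(\ref{mult}), the whole hierarchy restricts to $U$ and gives the commuting
systems
\begin{equation}
w_{t^k}=V_kw_x,\qquad V_k=P_k(Q).  \label{Vk}
\end{equation}
A vector $X$ is \textit{cyclic} if the vectors $Q^kX$ span the tangent space.
By (\ref{mult}) and injectivity, this happens exactly when $\det(q-Q)$ is the
least common denominator of $\omega(X)$ and $\eta(X)$.

\section{Two species of characteristic velocities}

The eigenvalues of $Q$ which are poles of $\omega$ will be denoted by
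$q^1,\dots,q^M$. They correspond to the branch points of \cite{PCC}. The other
distinct eigenvalues $\tilde q^1,\dots,\tilde q^J$ will be called \textit{marked
points}. The cases $M=0$ and $J=0$ are allowed.

We call a point of $U$ \textit{regular} if in its neighbourhood the
multiplicities of the eigenvalues and the orders of the poles of $\omega$ and
$\eta$ are constant, and each form $d\tilde q^j+\omega(\tilde q^j)$ vanishes
either identically or nowhere. Regular points form an open dense set.

\medskip

\textbf{Lemma 2}: \textit{Near a regular point, each $q^i$ is a simple
eigenvalue of $Q$. Each $\tilde q^j$ carries exactly one Jordan block, whose
size $m_j$ is the order of the pole of $\eta$ at $\tilde q^j$.}

\textbf{Proof}: By (\ref{res}), the coefficients of the principal parts of
$\omega$ and $\eta$ at an eigenvalue belong to the corresponding generalized
eigenspace in $T^*U$. They span it, because $\omega$ and $\eta$ are the sums of
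their principal parts and have no common kernel.

Let $\mu\geq1$ and $\nu\geq0$ be the orders of the poles of $\omega$ and $\eta$
at $q^i$. Take a solution of $w_t=Vw_x$ with generic $w_x$, so that $\psi$ and
$\chi$ have poles of the same orders. Denote their leading coefficients by
$\psi_0$ and $\chi_0$. For $P=q-a$, equations (\ref{evol}) become
\[
L\psi=-\psi^2-a_x\psi-u_{xx},\qquad L\chi=-\psi\chi-a_x\chi-a_{xx}.
\]
The pole of $L\psi$ has order at most $\mu+1$, and the pole of $\psi^2$ has order
$2\mu$. Hence $\mu=1$, and the double poles give $L(q-q^i)|_{q=q^i}=\psi_0$. If
$\nu\geq1$, the poles of order $\nu+1$ in the second equation give
$\nu\chi_0\psi_0=\chi_0\psi_0$. Thus $\nu\leq1$. Now the coefficient of
$(q-q^i)^{-3}$ in the second equation (\ref{str}) shows that the residues of
$\omega$ and $\eta$ have zero exterior product. So the generalized eigenspace is
one dimensional.

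At $\tilde q^j$, let $\sum_{k=1}^{m_j}\eta_k(q-\tilde q^j)^{-k}$ be the principal
part of $\eta$. By (\ref{mult}), $\eta_k\circ(Q-\tilde q^j)=\eta_{k+1}$, where
$\eta_{m_j}\neq0$ and $\eta_{m_j+1}=0$. This single Jordan chain spans the
generalized eigenspace. $\square$

\medskip

Thus $\omega=\sum\omega_i/(q-q^i)$ with independent forms $\omega_i$, and
$\sum\omega_i=du$. The simple and the double poles of the first equation
(\ref{str}) give
\[
d\omega_i=2\sum_{k\neq i}\frac{\omega_k\wedge\omega_i}{(q^i-q^k)^2},\qquad
\Big(dq^i-\sum_{k\neq i}\frac{\omega_k}{q^k-q^i}\Big)\wedge\omega_i=0 .
\]
By the Frobenius theorem, $\omega_i$ is proportional to a differential $dR^i$.
It follows that $u$ and $q^i$ depend on $R=(R^1,\dots,R^M)$ only, and that
$\omega_i=\partial_iu\,dR^i$. The above equations become the Gibbons--Tsarev
system
\begin{equation}
\partial_kq^i=\frac{\partial_ku}{q^k-q^i},\qquad
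\partial_i\partial_ku=\frac{2\,\partial_iu\,\partial_ku}{(q^i-q^k)^2},\qquad
i\neq k.  \label{GT}
\end{equation}
Up to reparametrizations of the $R^i$, its solutions depend on $M$ functions of
one variable (see \cite{GT1}).

\section{Explicit form of all hydrodynamic reductions}

Take a solution of (\ref{GT}) near $R=0$ with distinct $q^i$ and
$\partial_iu\neq0$. Let $g(z,R)$ be the solution of the L\"owner equation (see
\cite{GT2})
\begin{equation}
\partial_ig=\frac{\partial_iu}{q^i-g},\qquad g(z,0)=z .  \label{loew}
\end{equation}
Outside any given neighbourhood of the points $q^i(0)$, the function $g$ is
holomorphic and univalent in $z$ for small $R$, and $g=z+O(z^{-1})$. Its inverse
is $\lambda(q,R)$. If $M=0$, then $g=z$.

Choose distinct points $z_1,\dots,z_J$ different from all $q^i(0)$, and positive
integers $m_1,\dots,m_J$. Surround the $M+J$ points $q^i(0),z_j$ by small
disjoint closed discs, and let $\Gamma$ be the union of their positively
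oriented boundaries. We define a function $H$ on $\Gamma$ as follows.

Around $q^i(0)$ put $H=h_i(z)$, where $h_i$ is any function holomorphic on the
disc. Around $z_j$ put $H=H_j$, which has one of two forms. For a
\textit{frozen} point,
\begin{equation}
H_j=\sum_{k=1}^{m_j}\frac{\xi^j_k}{(z-r^j)^k},\qquad r^j\equiv z_j,
\label{frozen}
\end{equation}
and the field variables are $\xi^j_1,\dots,\xi^j_{m_j}$. For a \textit{moving}
point,
\begin{equation}
H_j=\sum_{k=1}^{m_j-1}\frac{\xi^j_k}{(z-r^j)^k}
+\int_{z_j}^{r^j}\frac{\varphi_j(\zeta)\,d\zeta}{z-\zeta},  \label{moving}
\end{equation}
where $\varphi_j$ is any holomorphic function, and the field variables are
$\xi^j_1,\dots,\xi^j_{m_j-1}$ and $r^j$, which is close to $z_j$. In this case we
require $\xi^j_{m_j-1}\neq0$ if $m_j>1$, and $\varphi_j(r^j)\neq0$ if $m_j=1$.
Together with the $R^i$, there are $N=M+\sum m_j$ field variables.

\medskip

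\textbf{Theorem 1}: \textit{For any such data, the formulas}
\begin{equation}
A^k=\frac1{2\pi\mathrm i}\oint_\Gamma z\,g^kg_z\,dz,\qquad
B^k=\frac1{2\pi\mathrm i}\oint_\Gamma H\,g^kg_z\,dz  \label{moments}
\end{equation}
\textit{define an $N$ component reduction of} (\ref{bi}). \textit{Its flows are}
\begin{equation}
R^i_{t^k}=P_k(q^i)R^i_x,\qquad
\partial_{t^k}H_j=\big[P_k(g)\,\partial_xH_j\big]_{r^j},  \label{normal}
\end{equation}
\textit{where $[\,\cdot\,]_{r}$ is the principal part at $z=r$. Conversely, near
each of its regular points, every reduction of} (\ref{bi}) \textit{is equivalent
to one of these.}

\textbf{Proof}: The first formula (\ref{moments}) gives the coefficients of
$\lambda(q,R)$. The second one says that
\[
f(q)=-\frac1{2\pi\mathrm i}\oint_\Gamma\frac{H\,g_z\,dz}{q-g}.
\]
By the Cauchy formula, this is equivalent to the following property:
\begin{quote}
$(*)$ $f$ is holomorphic outside the discs and vanishes at infinity, and
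$G=f+H(\lambda(q))$ extends holomorphically from the boundary into each disc.
\end{quote}

\textit{1. The data define a reduction.} By (\ref{loew}),
$\omega=\sum\partial_iu\,dR^i/(q-q^i)$. By $(*)$ and (\ref{gF}), in each disc
\[
\eta=(dH)|_{z=\lambda(q)}+G_q\,\omega-dG,
\]
where $dH$ is taken at fixed $z$. In the disc around $q^i(0)$ we have $dH=0$.
There $\eta$ has at most a simple pole at $q^i$, with residue proportional to
$dR^i$.

In the disc around $z_j$, the form $\omega$ is holomorphic, $\lambda$ is
univalent, and
\begin{equation}
dH_j=\sum_{k=1}^{m_j}\frac{\theta_k}{(z-r^j)^k}.  \label{theta}
\end{equation}
Let us omit the index $j$. In the frozen case $\theta_k=d\xi_k$. In the moving
case $\theta_1=d\xi_1+\varphi(r)dr$ and $\theta_k=d\xi_k+(k-1)\xi_{k-1}dr$ for
$k>1$, where $\xi_m=0$. In both cases the $\theta_k$ form a basis of the span of
the differentials of the $m$ variables of the block. The coefficients $\eta_k$
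of the principal part of $\eta$ at $\tilde q=g(r,R)$ are related to the
$\theta_k$ by an invertible triangular matrix.

Hence $\eta$ is rational, and the forms $dR^i$ together with the forms $\eta_k$
of all blocks are a coframe. Define $Q$ by $dR^i\circ Q=q^idR^i$ and
$\eta_k\circ Q=\tilde q\eta_k+\eta_{k+1}$. Then (\ref{mult}) holds, and the map
$X\mapsto(\omega(X),\eta(X))$ is injective. The principal parts of (\ref{hier})
give (\ref{normal}).

\textit{2. Marked points of an arbitrary reduction.} Let $w=0$ be a regular
point. By Lemma 1 we may assume that $\lambda=q$ at $w=0$. By Section 4, $g$ is
then the solution of (\ref{loew}). For a marked point $\tilde q$ put
$r=\lambda(\tilde q)$. The form $dr=\lambda_q(\tilde q)(d\tilde q+\omega(\tilde q))$
vanishes either identically or nowhere.

Let $\sum_{k=1}^m\theta_k(z-r)^{-k}$ be the principal part of $\eta(g(z))$ at
$z=r$. Since $\eta(g)$ is closed, so is its principal part:
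\[
d\theta_1=0,\qquad d\theta_{k+1}=-k\,dr\wedge\theta_k\quad(1\leq k<m),\qquad
dr\wedge\theta_m=0 .
\]
Successive integration gives functions $e_k$ such that $\theta_1=de_1$,
$\theta_{k+1}=de_{k+1}+ke_k\,dr$ and $dr\wedge de_m=0$. Therefore
\[
\sum_{k=1}^m\frac{\theta_k}{(z-r)^k}
=d\sum_{k=1}^m\frac{e_k}{(z-r)^k}-\frac{m\,e_m\,dr}{(z-r)^{m+1}}.
\]
If $dr=0$, this is the differential of (\ref{frozen}). If $dr\neq0$, then
$e_m=e_m(r)$, and we integrate the last term by parts $m$ times. The first step
cancels $e_m(z-r)^{-m}$, and the next steps add functions of $r$ to
$e_{m-1},\dots,e_1$. We obtain the differential of (\ref{moving}) with
\[
\varphi=\frac{(-1)^{m-1}}{(m-1)!}\,\frac{d^me_m}{dr^m}.
\]
By Lemma 2, the forms $dR^i$ and the forms $\theta_k$ of all blocks are a
coframe. So the variables listed above are coordinates on $U$, and the
inequalities imposed after (\ref{moving}) hold.

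We use the remaining freedom in Lemma 1 to put $F=-\sum_jH_j$ at $w=0$. By
(\ref{gF}), $F$ is holomorphic outside the discs and vanishes at infinity. The
function $F+H_j$ is holomorphic in the disc around $z_j=r^j(0)$ at $w=0$, and its
differential is holomorphic there for all small $w$. This proves $(*)$ for these
discs.

\textit{3. Branch points of an arbitrary reduction.} On the space of pairs
$(q,w)$ near $(q^i(0),0)$, consider the form
\[
\vartheta=(q-q^i)(dq+\omega).
\]
It is holomorphic, and it does not vanish because $\omega_i\neq0$. By
(\ref{str}), the equation $\vartheta=0$ is integrable. By Lemma 2, $\eta$ has at
most a simple pole at $q^i$, with residue $\kappa\omega_i$ for some function
$\kappa$. So the form $\eta-\kappa(dq+\omega)$ is holomorphic. By (\ref{str}), it
is closed on the leaves of $\vartheta=0$ where $q\neq q^i$, and hence everywhere
by continuity.

The Poincar\'e lemma with a parameter gives a holomorphic function $G(q,w)$ whose
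differential along the leaves is minus this form. Substituting $dq=-\omega$, we
get $\eta=G_q\omega-dG$. We take the disc so small that $G$ is defined on it.
Comparison with (\ref{forms}) shows that, near the boundary of the disc, $G-f$
is constant at fixed $z=\lambda(q)$. Thus $G-f=h_i(\lambda(q))$, where
$h_i(z)=G(z,0)-f(z,0)$ is holomorphic on the disc. This completes the proof of
$(*)$. $\square$

\medskip

\textbf{Corollary}: \textit{For any prescribed sizes of the blocks, reductions
with $M$ branch points, $K$ moving points and any number of frozen points depend
on $2M+K$ arbitrary functions of one variable.}

Indeed, $M$ functions come from (\ref{GT}). Each $\varphi_j$ is determined by the
reduction and the base point, because $e_m$ is determined up to a polynomial in
$r$ of degree less than $m$. It remains to count the $h_i$. Let $\ell_i(q,w)$ be
a first integral of $\vartheta=0$ with nonzero differential. Then $\ell_i(z,0)$
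has a nondegenerate critical point at $q^i(0)$, so it equals
$\mathrm{const}+\zeta_i^2$ for a local coordinate $\zeta_i$. A change of the
$h_i$ does not affect $f$ at $w=0$, so it preserves $\eta$ only if it preserves
$f$. By $(*)$, this happens exactly when the change of each $h_i(\lambda(q))$
extends into the disc, that is, when it is a function of $\ell_i$. So the part of
$h_i$ which is even in $\zeta_i$ drops out, and the odd part is one essential
function.

\medskip

\textbf{Remark}: Since $K\leq N-M$, the number $N+M$ found in \cite{PCC} is the
largest possible. It is attained only when all points move and all $m_j=1$. In
this case (\ref{moments}) gives
\[
a=\sum_{i=1}^M\frac1{2\pi\mathrm i}\oint h_i\,g_z\,dz
+\sum_{j=1}^{N-M}\int_{z_j}^{r^j}\varphi_j\,g_z\,dz,\qquad
\tilde q^j=g(r^j,R),
\]
which solves the equations added to (\ref{GT}) in \cite{PCC}. Cauchy integrals
were used for related linear systems on Hurwitz spaces in \cite{KoKo}. For $M=0$
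and constant $\varphi_j$, the function $e^f$ is of the confluent Lauricella type
considered in \cite{KK}.

\section{Cauchy data of hydrodynamic reductions}

Let $A^k(x),B^k(x)$ be holomorphic in a common neighbourhood of $x=0$. We say
that these data \textit{lie on a reduction} if they are the values of its
moments along a curve $w(x)$. In that case (\ref{res}) gives
\begin{equation}
\psi=\frac{\alpha}{D},\qquad \chi=\frac{\beta}{D},\qquad
D=q^n+\sigma_1q^{n-1}+\dots+\sigma_n,  \label{rat}
\end{equation}
where $\alpha,\beta$ are polynomials in $q$ of degree less than $n$, and all
coefficients are holomorphic in $x$. Outside a discrete set of values of $x$, a
common factor of $\alpha,\beta,D$ can be cancelled. This necessary condition is
also sufficient, as in Kronecker's theorem on Hankel matrices of finite rank.

\medskip

\textbf{Theorem 2}: \textit{Suppose that} (\ref{rat}) \textit{holds and that
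$\alpha,\beta,D$ have no common root at $x=0$. Then the data lie on a unique germ
of an $n$ component reduction of} (\ref{bi}), \textit{and $D=\det(q-Q)$ along the
curve. The roots of $D$ may have any multiplicities.}

\textbf{Proof}: We first show that each flow preserves (\ref{rat}). Let $P=P_k$
and $\tau=t^k$, and use the notation of (\ref{evol}). Consider the system
\begin{equation}
\begin{aligned}
LD&=P_q\alpha+SD,\\
L\alpha&=(P_x+S)\alpha+\pi_q\alpha-\pi_xD,\\
L\beta&=(P_x+S)\beta+\rho_q\alpha-\rho_xD,
\end{aligned}
\label{finite}
\end{equation}
where the polynomial $S$ is fixed by the condition $\deg D_\tau<n$. Given the
first equation, the other two are exactly (\ref{evol}) for $\psi=\alpha/D$ and
$\chi=\beta/D$. Since (\ref{evol}) is a form of (\ref{str}), it gives
$\psi_\tau,\chi_\tau=O(q^{-1})$. So the polynomials
$\alpha_\tau=D\psi_\tau+D_\tau\psi$ and $\beta_\tau=D\chi_\tau+D_\tau\chi$
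prescribed by (\ref{finite}) have degree less than $n$.

Add to (\ref{finite}) the equations for the moments with indices less than $k$
which are contained in
\begin{equation}
\lambda_\tau=\lambda_q(P\alpha/D)_-,\qquad
f_\tau=f_q(P\alpha/D)_--(P\beta/D)_- .  \label{ode}
\end{equation}
The result is a finite closed first order system of Cauchy--Kovalevskaya type.
It has a holomorphic solution with the given data, depending holomorphically on
any parameters. On this solution, the forms $\psi\,dx+(P\psi)_-d\tau$ and
$\chi\,dx+(P\chi)_-d\tau$ satisfy (\ref{str}). Lemma 1 gives series $\lambda,f$
on a fixed polydisc which agree with the data at $\tau=0$. Their first moments
coincide with those already found, because both solve the triangular system
(\ref{ode}) of ordinary differential equations in $\tau$. So we have a solution
of the $k$th flow which satisfies (\ref{rat}).

Apply this construction for $k=1,\dots,n-1$ in turn. We obtain moments on a
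polydisc $U$ with coordinates $t^0,\dots,t^{n-1}$. Since the flows commute, they
have a common formal power series solution with the given data. By uniqueness in
each of the successive Cauchy problems, it is the Taylor series of our moments.
Hence (\ref{hier}) holds on $U$ for all $k<n$.

After shrinking $U$, the polynomials $\alpha,\beta,D$ have no common root. Then
the pairs $((p\psi)_-,(p\chi)_-)$, $p\in\mathbb C[q]$, form a space isomorphic to
$\mathbb C[q]/(D)$, and $P_0,\dots,P_{n-1}$ give a basis of it. By (\ref{hier}),
the map $X\mapsto(\omega(X),\eta(X))$ is an isomorphism of the tangent space onto
this space. Multiplication by $q$ therefore defines an operator $Q$ which
satisfies (\ref{mult}) and has characteristic polynomial $D$.

On any $n$ component reduction containing the data, $w_x$ is cyclic. So the
common solution of (\ref{Vk}) makes $t^0,\dots,t^{n-1}$ local coordinates on it.
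In these coordinates its moments solve (\ref{hier}) with the given data, which
proves uniqueness. $\square$

\section{Reductions of the Manakov--Santini system}

A \textit{reduction of system} (\ref{ms}) is a pair of commuting systems
\begin{equation}
w_t=V(w)w_x,\qquad w_y=W(w)w_x  \label{pair}
\end{equation}
together with functions $a,b,c,u$ of $w$, such that every common solution gives
a solution of (\ref{ms}). This is the definition of \cite{FK} without the
requirement of a diagonal form. Higher moments are not assumed to exist.

Put $Q=V+a$. Substitution of (\ref{pair}) in (\ref{ms}) gives four linear
relations, which are equivalent to
\begin{equation}
\begin{gathered}
du\circ Q=db,\qquad da\circ Q=d(c+u+a^2/2),\\
du\circ(W-P_2(Q))=0,\qquad da\circ(W-P_2(Q))=0 .
\end{gathered}
\label{four}
\end{equation}
The \textit{dispersion relation} is the equality $W=P_2(Q)=V^2+aV-c$.

Let $n\geq2$, and consider the space $\mathbb C^{3n}$ with coordinates
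$A^0,\dots,A^{n-1}$, $B^0,\dots,B^{n-1}$, $\sigma_1,\dots,\sigma_n$. With $D$ as
in (\ref{rat}), the expressions
\[
\hat\alpha=(D\omega)_+,\qquad \hat\beta=(D\eta)_+,\qquad
\hat\gamma=dD-\hat\alpha_q
\]
contain only these coordinates and are polynomials in $q$ of degree less than
$n$. Their $3n$ coefficients are related to the differentials of the coordinates
by a unitriangular polynomial matrix. So the congruences
\begin{equation}
\hat\alpha\circ Q\equiv q\hat\alpha,\qquad \hat\beta\circ Q\equiv q\hat\beta,\qquad
\hat\gamma\circ Q\equiv q\hat\gamma\pmod D  \label{univ}
\end{equation}
define an operator field $Q$ with polynomial entries.

\medskip

\textbf{Theorem 3}: \textit{The operators $V=P_1(Q)$ and $W=P_2(Q)$ given by}
(\ref{univ}) \textit{define a reduction of} (\ref{ms}). \textit{Every solution of
every $n$ component reduction of} (\ref{bi}) \textit{solves it, with $D$ the
characteristic polynomial of that reduction. Every solution for which
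$\hat\alpha(w_x),\hat\beta(w_x),D$ have no common root arises in this way. The
operator $V$ is diagonalizable at a generic point, but it is not diagonal in any
local coordinates.}

\textbf{Proof}: Take a solution of an $n$ component reduction of (\ref{bi}) with
cyclic $w_x$. Then (\ref{rat}) holds, and $\alpha,\beta,D$ have no common root.
Multiplying (\ref{evol}) by $D^2$, we find that $D$ divides both
$\alpha(LD-P_q\alpha)$ and $\beta(LD-P_q\alpha)$. Hence
\[
D_\tau\equiv PD_x-\pi D_q+P_q\alpha\pmod D .
\]
By (\ref{hier}), $\hat\alpha(\partial_\tau)=P\alpha-\pi D$ and
$\hat\beta(\partial_\tau)=P\beta-\rho D$. Consequently
\[
\hat\gamma(\partial_\tau)=D_\tau-(P\alpha-\pi D)_q\equiv P(D_x-\alpha_q)
=P\hat\gamma(\partial_x)\pmod D .
\]
For $P=P_1,P_2$ these are the systems (\ref{pair}) on $\mathbb C^{3n}$. Cyclic
vectors are dense by Lemma 2, so the same identities hold for any $w_x$.

Conversely, take a curve in $\mathbb C^{3n}$ for which $\alpha=\hat\alpha(w_x)$,
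$\beta=\hat\beta(w_x)$ and $D$ have no common root. The first $n$ coefficients of
$\alpha/D$ and $\beta/D$ are those of $\psi$ and $\chi$. Define the higher
moments by quadratures in $x$ so that (\ref{rat}) holds. By Theorem 2 and the
previous paragraph, the curve is the initial value of a common solution of
(\ref{pair}) which comes from a reduction of (\ref{bi}). The jets of such curves
form an open dense set. Therefore the commutativity conditions and relations
(\ref{four}) hold identically.

Where $D$ has simple roots, $Q$ is diagonalizable with triple eigenvalues. On
the eigenspace of a root $\kappa$, the values of $\hat\alpha,\hat\beta,\hat\gamma$
are independent multiples of $D/(q-\kappa)$. Here $du$ is the leading coefficient
of $\hat\alpha$, and $d\kappa=-(\hat\gamma+\hat\alpha_q)/D_q$ at $q=\kappa$. So
$d\kappa\wedge du\neq0$ on this eigenspace, while $db=\kappa\,du$ on it by
(\ref{four}). On an integral manifold the latter equality would imply
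$d\kappa\wedge du=0$. Thus the eigendistribution is not integrable, and no
diagonal form exists. $\square$

\medskip

For instance, for $n=2$ the first system (\ref{pair}) is
\begin{align*}
u_t&=b_x-au_x, & b_t&=-(\sigma_1+a)b_x-\sigma_2u_x,\\
a_t&=B^1_x-aa_x, & B^1_t&=-(\sigma_1+a)B^1_x-\sigma_2a_x,\\
\sigma_{1,t}&=\sigma_{2,x}-(\sigma_1+a)\sigma_{1,x}-u_x, &
\sigma_{2,t}&=b_x-a\sigma_{2,x}-\sigma_2\sigma_{1,x}.
\end{align*}
No Gibbons--Tsarev system has to be solved here: the arbitrary functions of
Theorem 1 have become part of the initial data.

By Lemma 2, the systems of Theorem 3 are not reductions of the bi-chain. So
Theorem 1 cannot list all reductions of (\ref{ms}). The reductions of the
bi-chain are nevertheless complete at the level of solutions.

\medskip

\textbf{Theorem 4}: \textit{Let} (\ref{pair}) \textit{be an $N$ component
reduction of} (\ref{ms}) \textit{such that $W$ is a polynomial in $V$ at each
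point. Then any solution of} (\ref{ms}) \textit{obtained from it is given, near
each point of an open dense subset of its domain, by a reduction of} (\ref{bi})
\textit{with at most $N$ components.}

\textbf{Proof}: Define $\omega$ and $\eta$ by (\ref{res}). They need not satisfy
(\ref{str}). Let $\Theta=\sum_{k\geq0}\Theta_kq^{-k-1}$ be either of the two-forms
\[
d\omega-\omega\wedge\omega_q,\qquad d\eta-\omega\wedge\eta_q .
\]
Take a common solution of (\ref{pair}) and put $X=w_x$. Since $W$ commutes with
$Q$, relations (\ref{four}) show that the pullbacks of $\omega,\eta$ satisfy
(\ref{hier}) for $k=1,2$. Moreover, $(P_1\psi)_+=u_x$, $(P_2\psi)_+=qu_x+u_t$,
$(P_1\chi)_+=a_x$ and $(P_2\chi)_+=qa_x+a_t$. Hence the forms $dq+\omega$ and
$ds+\eta$ annihilate both vector fields (\ref{lax}).

Since $[L_1,L_2]=0$, the differentials of these two forms vanish on the pair
$L_1,L_2$. Modulo $dq+\omega$, these differentials are the two forms $\Theta$.
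Thus
\begin{equation}
\Theta(VX,WX)-P_1\,\Theta(X,WX)+P_2\,\Theta(X,VX)=0 .  \label{curv}
\end{equation}
This holds for every tangent vector $X$, because the flows commute and the
initial curve is arbitrary.

We claim that, for every $X$, each $\Theta_k$ vanishes on the span of
$X,VX,V^2X,\dots$ This span contains $WX$ by assumption. Suppose that the claim
holds for all indices less than $k$. Since $P_2$ is monic of degree two, the
coefficient of $q^{1-k}$ in (\ref{curv}) gives $\Theta_k(X,VX)=0$ for all $X$.
Polarization gives $\Theta_k(X,VY)=\Theta_k(VX,Y)$. So $\Theta_k(V^iX,V^jX)$
depends on $i+j$ only, and it vanishes by skew symmetry. The claim follows by
induction.

Therefore the pullbacks of $\omega,\eta$ to any common solution satisfy
(\ref{str}). Lemma 1 gives moments depending on $x,t,y$. By (\ref{forms}) and
(\ref{four}), the constants of integration can be chosen so that (\ref{fields})
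holds. These moments solve the flows $k=1,2$ of (\ref{hier}), and $\psi,\chi$
have the common denominator $\det(q-Q)$ of degree $N$.

On an open dense set, their least common denominator has locally constant degree
$n\leq N$ and holomorphic coefficients ($n=0$ means a constant solution). By
Theorem 2, the data on the $x$-line through a point of this set lie on an $n$
component reduction of (\ref{bi}). The flows $V_1,V_2$ of that reduction give a
solution of (\ref{hier}) with the same data. It has the same Taylor series as the
given solution, so the two coincide. $\square$

\medskip

\textbf{Remark}: The assumption of Theorem 4 holds whenever the dispersion
relation holds. By (\ref{four}), that relation is automatic if the forms
$du\circ V^k$ and $da\circ V^k$ span the cotangent space. The assumption also
holds whenever $V$ has one Jordan block for each eigenvalue, because $VW=WV$.

\section{Generalized hodograph method}

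Let $U$ be an $N$ component reduction of (\ref{bi}) on which $Q$ has cyclic
vectors. By Lemma 2, this is so near every regular point. By a \textit{symmetry}
we mean an operator field $Y=\sum_{k<N}y_k(w)Q^k$ whose flow commutes with the
flows of $V=V_1$ and $V=V_2$. This is the linear condition
\begin{equation}
(\partial_{YX}V)X+V(\partial_XY)X=(\partial_{VX}Y)X+Y(\partial_XV)X
\quad\text{for all }X.  \label{sym}
\end{equation}
The hodograph relation
\begin{equation}
x+tV_1(w)+yV_2(w)=Y(w)  \label{hod}
\end{equation}
consists of $N$ scalar equations, one for each of $1,Q,\dots,Q^{N-1}$. The
following statement adapts the method of \cite{Tsar,KG}; for Jordan blocks see
also \cite{BKM,LPG}. We include a proof because the completeness theorem of
\cite{LPG} imposes additional conditions on the blocks.

\medskip

\textbf{Proposition}: \textit{Every solution $w(x,t,y)$ of} (\ref{hod})
\textit{with nonzero Jacobian with respect to $w$ satisfies $w_t=V_1w_x$ and
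$w_y=V_2w_x$. Every solution of these systems with cyclic $w_x$ is locally
obtained in this way.}

\textbf{Proof}: For fixed $x,t,y$, the field $Z=Y-x-tV_1-yV_2$ is a symmetry. At
a point where $Z=0$, the operator $\partial_XZ$ is a polynomial in $Q$, and
(\ref{sym}) gives $(V\partial_XZ-\partial_{VX}Z)X=0$. Hence
$\partial_{VX}Z=V\partial_XZ$ for cyclic $X$, and then for all $X$.
Differentiation of (\ref{hod}) gives $\partial_{w_x}Z=1$, $\partial_{w_t}Z=V_1$
and $\partial_{w_y}Z=V_2$. The map $X\mapsto\partial_XZ$ is injective, so the
first statement follows.

For the second statement, shift the given point to $x=t=y=0$. The common
solution of (\ref{Vk}) with the initial curve $w(x,0,0)$ makes
$t^0,\dots,t^{N-1}$ coordinates on $U$. Put
\[
Y=\sum_{k<N}t^k(w)V_k,\qquad C(X)=\sum_{k<N}dt^k(X)V_k .
\]
Then $C(X)$ is the unique polynomial in $Q$ which sends $\partial/\partial t^0$
to $X$. So $C$ is injective and $C(VX)=VC(X)$. Each $V_k$ satisfies (\ref{sym}),
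so for $Y$ this condition reduces to $VC(X)X=C(VX)X$, which holds. On the
initial curve $Y=x$, and the Jacobian of (\ref{hod}) at the origin is given by
$C$. Thus (\ref{hod}) defines a solution with the same initial curve as the given
one. $\square$

\medskip

For the reductions of Theorem 1, explicit symmetries are
\[
Y=\frac1{2\pi\mathrm i}\oint_\Gamma\Phi(z)\,e^{F(z)}\,(g(z)-Q)^{-1}dz,
\]
where $\Phi$ is any function holomorphic on the discs. Indeed, $\Phi=z^k$ gives
$V_k$, and the general case follows from Runge's theorem.

\medskip

\textbf{Example}: Let $M=1$, $q^1=0$, $u=R^1$ and $h_1=0$, and take one moving
point with $m=2$ and $\varphi=0$. Then $\lambda=\sqrt{q^2+2u}$ and
$f=-a/(q-\tilde q)$. The reduction is
\[
u_t=-au_x,\qquad \tilde q_t=(\tilde q-a)\tilde q_x+u_x,\qquad
a_t=(\tilde q-a)a_x+a\tilde q_x ,
\]
and it has a Jordan block of size two where $a\tilde q\neq0$. For $Y=-V_3$,
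relation (\ref{hod}) means that $x+tP_1+yP_2+P_3=q(q-\tilde q)^2$. Comparing
coefficients, we get $\tilde q=(a-y)/2$ and the solution of (\ref{ms})
\[
u=\frac{a^2+y^2-4t}{8},\qquad b=0,\qquad c=-u-\frac{ay}{2},
\]
where $a(x,t,y)$ is a simple root of the cubic equation $x=a^3/6-yu$.

\section{Conclusion}

The two species of characteristic velocities of the Manakov--Santini hierarchy
behave differently. At a regular point a branch point is always simple, and it
contributes two arbitrary functions. A marked point carries a Jordan block of
any size. It contributes one function if it moves and none if it is frozen. The
only nonlinear equations left in the description of the reductions are
(\ref{GT}) and (\ref{loew}), which belong to the Benney chain.

Two questions are not settled here. The first is an explicit normal form at
non-regular points: Theorem 2 constructs all germs which have a cyclic vector,
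but not by quadratures, and it does not cover the other germs. The second is
whether Theorem 4 remains true when $W$ is not a polynomial in $V$.

\end{document}
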